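\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\title[Persistence under random switching]{Persistence under random switching:\\ a proof by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

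\begin{document}

\begin{abstract}
Species that share a randomly switching environment coexist if every stationary community with a missing species can be invaded. Hening and Sabharwal proved this for Kolmogorov piecewise deterministic Markov processes on the non-compact positive orthant. We give a short proof of their persistence theorem. One Hahn--Banach separation turns the condition on invasion rates into a pointwise inequality, and the product rule turns that inequality into a Foster--Lyapunov function. One of their hypotheses is not needed. The same construction, with a negative weight, gives extinction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A species living in a fluctuating environment may grow in some periods and decline in others. Its ability to recover from low density is measured by its invasion rate, the per-capita growth rate averaged over a stationary state of the other species. A basic task of mathematical ecology is to deduce coexistence from the signs of these averages.

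For deterministic models this is done with the average Lyapunov functions of Hofbauer \cite{H81}, which Garay and Hofbauer \cite{GH03} related to invariant measures through the minimax theorem. Stochastic differential equations were treated on compact spaces in \cite{SBA11} and on the whole orthant by Hening and Nguyen \cite{HN18}. Bena\"im \cite{B18} developed a theory for general Markov processes, and F\"oldes and Stacy extended the method to extinction \cite{FS24} and to infinite dimensions \cite{FS26}. For piecewise deterministic Markov processes (PDMP), two competitors were analyzed in \cite{BL16} and compact state spaces in \cite{B18}. The non-compact case is due to Hening and Sabharwal \cite{HS25}.

The proof in \cite{HS25} follows \cite{HN18} and works with averages over finite times. Weights for the species come from the minimax theorem. Tightness and uniform integrability give a time after which averages along the boundary have the right sign, and the Feller property carries this to nearby points. An expansion of a log-Laplace transform then gives a local contraction, which is patched with the behavior at infinity. Strong laws for several martingales are needed along the way. The streamlined extinction argument of Nguyen and Nguyen \cite{NN26} also rests on finite-time averages, combined with martingale estimates over blocks of time.

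The aim of this paper is to prove the persistence theorem of \cite{HS25} without these steps. Let $f$ be the vector of growth rates, $\Lom$ the generator, and $F$ the function assumed to control the process at infinity. We compactify the state space and apply the Hahn--Banach theorem. This gives, all at once, weights $p$, a bounded function $\phi$ and a number $a>0$ such that $\Lom(\phi+aF)-p\cdot f$ is negative near the boundary and near infinity. A one-line computation then shows that for small $\theta>0$
\[
W=(1+\theta\phi+\theta aF)\prod_i x_i^{-\theta p_i}
\qquad\text{satisfies}\qquad \Lom W\le b'-\alpha W
\]
with positive constants $\alpha,b'$. The theorem follows from this inequality by standard arguments. We never estimate a quadratic variation, so the bound on the ratios $F(x,k)/F(x,l)$ in \cite[Assumption 2.2]{HS25} can be dropped.

Several ingredients have earlier sources. Correcting a small power by the solution of a Poisson equation is a known device in stability theory; see \cite{KZY07} for switching diffusions. The closest construction we know is that of Coti Zelati and Hairer \cite{CZH21} for the Lorenz system, where the invariant subspace has a single invariant measure and the Poisson equation is solved exactly. The duality between invariant measures and functions of the form $\Lom\phi$ is familiar from ergodic optimization; see for instance \cite{TGD18}. Adding a multiple of a Lyapunov function to control infinity also appears in \cite{NN26}. The supermartingale in Lemma \ref{l:drift} is that of Donsker and Varadhan \cite{DV76}, the use of the return time to a ball comes from \cite{HN18}, and the minorization in Appendix \ref{a:A} follows \cite{BH12,BBMZ15}. Our contribution is to obtain the weights, the corrector and the control at infinity from one separation, for any family of boundary measures, and to base the whole proof on it.

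Section \ref{s:pdmp} contains the assumptions and results, and Section \ref{s:app} an example in which $W$ is explicit. Section \ref{s:prep} collects general facts about the process, two of which are proved in Appendix \ref{a:A}. The main theorem is proved in Section \ref{s:pers}. Section \ref{s:ext}, which is not needed for the main theorem, applies the same construction to extinction.

\section{Piecewise Deterministic Markov Processes}\label{s:pdmp}

The densities $X=(X_1,\dots,X_n)$ of $n$ species evolve according to
\begin{equation}\label{e:model}
\frac{dX_i}{dt}(t)=X_i(t)f_i(X(t),r(t)),\qquad i=1,\dots,n.
\end{equation}
The environment $r(t)\in\CN=\{1,\dots,n_0\}$ jumps from $k$ to $l\ne k$ at rate $q_{kl}(X(t))$, and $q_{kk}=-\sum_{l\ne k}q_{kl}$. Write $Z_t=(X(t),r(t))$, $z=(x,k)$ and
\[
\Se=[0,\infty)^n\times\CN,\qquad \Se_+=(0,\infty)^n\times\CN,\qquad \Se_0=\Se\setminus\Se_+ .
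\]
With $G^k(x)=(x_if_i(x,k))_{i\le n}$, the generator acts on functions that are $C^1$ in $x$ by
\begin{equation}\label{e:gen}
\Lom u(x,k)=G^k(x)\cdot\nabla u(x,k)+\sum_l q_{kl}(x)u(x,l).
\end{equation}
We denote by $P_t$ the semigroup and by $\Pi_t=\frac1t\int_0^t\delta_{Z_s}\,ds$ the occupation measure. We set $\|x\|=\sum_i|x_i|$, $|f|=\max_i|f_i|$ and $x^{-p}=\prod_ix_i^{-p_i}$. The notation $u\asymp v$ means that $u/v$ lies between two positive constants. The constant $C$ may change from line to line.

\begin{deff}
The process is \emph{stochastically persistent in probability} if for each $\eps>0$ there is $\delta>0$ such that, for all $z\in\Se_+$,
\[
\liminf_{t\to\infty}\PP_z\{\min_iX_i(t)>\delta\}>1-\eps .
\]
It is \emph{almost surely stochastically persistent} if the same holds with this inequality replaced by $\liminf_{t\to\infty}\Pi_t\{\min_ix_i>\delta\}>1-\eps$, $\PP_z$-a.s.
\end{deff}

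The first assumption is in force throughout.

\begin{asp}\label{a:F}
The $f_i$ are locally Lipschitz in $x$. The rates $q_{kl}$ are bounded and continuous, and $Q(x)=(q_{kl}(x))$ is irreducible for every $x$. There are a function $F$ on $\Se$, of class $C^1$ in $x$, and constants $c,\delta_0>0$, $\bar\delta\in(0,1]$ such that
\[
F(x,k)\ge c(1+\|x\|)^{\bar\delta},\qquad
\limsup_{\|x\|\to\infty}\Big[\frac{\Lom F}{F}+\delta_0|f|\Big](x,k)<0,\qquad k\in\CN .
\]
\end{asp}

This is \cite[Assumption 2.1]{HS25}, in the weaker form indicated in the remarks that follow it there. Fix $\gamma\in(0,\delta_0]$ and $M>0$ such that
\begin{equation}\label{e:far}
\Lom F\le-(\gamma+\delta_0|f|)F\qquad\text{for }\|x\|\ge M .
\end{equation}
Then, for some $b>0$,
\begin{equation}\label{e:w}
\Lom F\le b-w\quad\text{on }\Se,\qquad\text{where } w:=\gamma F\,(1+|f|).
\end{equation}

``Invariant measure'' will mean invariant probability measure. The \emph{invasion rates} of an invariant measure $\mu$ are $\lambda_i(\mu)=\mu(f_i)$. They are finite by \eqref{e:w} and Lemma \ref{l:drift}(b).

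\begin{asp}\label{a:inv}
Every invariant measure $\mu$ on $\Se_0$ satisfies $\max_i\lambda_i(\mu)>0$.
\end{asp}

\begin{rmk}
In \cite{HS25} such conditions are imposed on convex combinations of ergodic measures. This is the same requirement, even if there are infinitely many ergodic measures. Indeed, the vector $\lambda(\mu)$ is the average of $\lambda$ over the ergodic components of $\mu$, and the mean of a random vector in $\R^n$ lies in every convex set that carries it.
\end{rmk}

Let $\Phi^k_t$ be the flow of $G^k$, and let $\gamma_+(x)$ be the set of points $\Phi^{k_m}_{s_m}\circ\dots\circ\Phi^{k_0}_{s_0}(x)$ with $m\ge0$, $k_j\in\CN$ and $s_j\ge0$. Let $\mathcal F$ be the smallest family of vector fields that contains the differences $G^k-G^l$ and is stable under each bracket $[G^k,\cdot\,]$. The \emph{strong bracket condition} holds at $x_0$ if the $G^k$ are smooth near $x_0$, so that the brackets are defined, and the values of $\mathcal F$ at $x_0$ span $\R^n$.

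\begin{asp}\label{a:br}
The strong bracket condition holds at a point $x_0\in(0,\infty)^n$ that belongs to $\overline{\gamma_+(x)}$ for every $x\in(0,\infty)^n$.
\end{asp}

The following is the main theorem of \cite{HS25}, their Theorem 2.1, without their Assumption 2.2.

\begin{thm}\label{t:main}
Let Assumptions \ref{a:F} and \ref{a:inv} hold.
\begin{enumerate}
\item[(i)] There is $p\in(0,\infty)^n$ such that
\begin{equation}\label{e:p}
p\cdot\lambda(\mu)>0\quad\text{for every invariant measure $\mu$ on }\Se_0 .
\end{equation}
Take any such $p$, scaled so that $\|p\|\le\delta_0$, and put $V=Fx^{-p}$. Then there are $\theta\in(0,1)$ and $\alpha,C>0$ such that
\begin{equation}\label{e:V}
P_tV^\theta\le Ce^{-\alpha t}V^\theta+C\qquad\text{on }\Se_+,\quad t\ge0 .
\end{equation}
In particular, $P_TV^\theta\le\frac12V^\theta+C$ for all large $T$.
\item[(ii)] The process is stochastically persistent in probability and almost surely stochastically persistent.
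\item[(iii)] If Assumption \ref{a:br} also holds, there is a unique invariant measure $\pi^*$ on $\Se_+$, and there is $\gamma_D>0$ such that for all $z\in\Se_+$
\begin{equation}\label{e:TV}
\lim_{t\to\infty}e^{\gamma_Dt}\|P_t(z,\cdot)-\pi^*\|_{TV}=0 .
\end{equation}
For every $z\in\Se_+$ and every $\pi^*$-integrable $g$,
\begin{equation}\label{e:lln}
\lim_{t\to\infty}\frac1t\int_0^tg(Z_s)\,ds=\pi^*(g)\qquad\PP_z\text{-a.s.}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:int}
Formula \eqref{e:lln} presupposes that the time integrals exist, as they do when $g$ is locally bounded. For an arbitrary $g\in L^1(\pi^*)$ we prove that, almost surely, the limit holds with $\int_m^t$ in place of $\int_0^t$ for some finite $m$. This gives \eqref{e:lln} whenever its integrals exist.
\end{rmk}

We turn to extinction. For $I\subsetneq\{1,\dots,n\}$ let $\Se^I$ be the face where $x_j=0$ for all $j\notin I$, and let $\Se^{I,\circ}$ be its part where $x_i>0$ for all $i\in I$. A set is \emph{accessible} from $(x,k)$ if it meets $\overline{\gamma_+(x)}\times\CN$. Let $\U$ be the random set of weak limit points of $\Pi_t$ as $t\to\infty$.

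\begin{deff}
The set $I$ is \emph{attracting} if $\max_{j\notin I}\lambda_j(\mu)<0$ for every invariant measure $\mu$ on $\Se^{I,\circ}$, and $\max_{i\in I}\lambda_i(\nu)>0$ for every invariant measure $\nu$ on $\Se^I\setminus\Se^{I,\circ}$. We write $\CI$ for the family of attracting sets and $\Se_{\CI}=\bigcup_{I\in\CI}\Se^{I,\circ}$.
\end{deff}

\begin{thm}\label{t:ext}
Let Assumption \ref{a:F} hold. There are numbers $\beta_I>0$, $I\in\CI$, such that the events
\[
A_I=\Big\{\limsup_{t\to\infty}t^{-1}\ln X_j(t)\le-\beta_I\ \text{ for all }j\notin I\Big\}
\]
have the following properties for $z\in\Se_+$.
\begin{enumerate}
\item[(i)] $\PP_z(A_I)\to1$ as $z$ approaches a compact subset of $\Se^{I,\circ}$. If $\Se^{I,\circ}$ is accessible from $z$, then $\PP_z(A_I)>0$.
\item[(ii)] Almost surely on $A_I$, the set $\U$ is nonempty and consists of invariant measures on $\Se^{I,\circ}$, and the limit points of $t^{-1}\ln X_j(t)$ are the numbers $\lambda_j(\mu)$, $\mu\in\U$.
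\item[(iii)] Let $\Se_\CI$ be accessible from every point of $\Se_+$. Then $\E_z\min_iX_i^\delta(t)\to0$ for $0<\delta<\delta_0$. If moreover $\max_i\lambda_i(\nu)>0$ for every invariant measure $\nu$ on $\Se_0\setminus\Se_\CI$, then $\sum_{I\in\CI}\PP_z(A_I)=1$.
\end{enumerate}
\end{thm}

\begin{rmk}
This corresponds to \cite[Theorems 2.2--2.5]{HS25}, with two differences of formulation. We take accessibility of a face to mean accessibility of its relative interior. We also speak of limit points of $t^{-1}\ln X_j(t)$ rather than of its limit. By (ii), the limit exists when $\Se^{I,\circ}$ carries only one invariant measure.
\end{rmk}

\section{Applications}\label{s:app}

The function $W$ can sometimes be written down. Take the model of \cite[Section 3.3]{HS25} with one species, two environments, constant switching rates, and
\[
f(x,1)=m_1>0,\qquad f(x,2)=m_2-dx,\qquad d>0 .
\]
No compact set confines this process. Let $F(x,1)=2(1+x)^s$ and $F(x,2)=(1+x)^s$, where $0<s<\min\{1,q_{12}/(3m_1)\}$. As $x\to\infty$, the quantity $\Lom F/F+\frac s2|f|$ tends to $(3sm_1-q_{12})/2<0$ in the first environment and to $-\infty$ in the second. So Assumption \ref{a:F} holds. Assumption \ref{a:br} holds at every large $x_0$.

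The only invariant measure on $\Se_0$ has invasion rate
\[
\lambda=\frac{q_{21}m_1+q_{12}m_2}{q_{12}+q_{21}} .
\]
The function $\phi(x,k)=-m_k/(q_{12}+q_{21})$ satisfies $\Lom\phi-f=-\lambda$ on $\Se_0$. If $\lambda>0$, it can serve in Lemma \ref{l:sep} with $p=1$ and small $a$. The Lyapunov function is then $W=x^{-\theta}(1+\theta\phi+\theta aF)$, and the law of $Z_t$ converges exponentially fast. If $\lambda<0$, then $m_2<0$, the origin is accessible, and Theorem \ref{t:ext} gives $t^{-1}\ln X(t)\to\lambda$ almost surely.

\section{Preliminary lemmas}\label{s:prep}

Nothing in this section involves the invasion rates. The first two lemmas are standard for compact state spaces \cite{BBMZ15}. They are proved in our setting in Appendix \ref{a:A}.

\begin{lm}\label{l:feller}
The process $Z$ is defined for all times, and each $X_i$ is either always zero or always positive. The semigroup preserves $C_b(\Se)$; in particular, $Z$ is strong Markov.
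\end{lm}

\begin{lm}\label{l:small}
\begin{enumerate}
\item[(a)] If an open set $O\subset\Se$ is accessible from $z$, then for some $t$ the function $P_t(\cdot,O)$ is bounded away from zero near $z$.
\item[(b)] Under Assumption \ref{a:br}, for every compact $K\subset\Se_+$ and every sufficiently large $t$, there is a nonzero measure $\xi$ on $\Se_+$ with $P_t(z,\cdot)\ge\xi$ for all $z\in K$.
\end{enumerate}
\end{lm}

Let $D$ be $\Se$ or $\Se_+$. For continuous $u$ and $v$ on $D$, we write $\Lom u=v$ if $u(Z_t)-\int_0^tv(Z_s)\,ds$ is a local martingale for every starting point in $D$. This extends \eqref{e:gen}; see \cite{D84}. Let $\D$ be the vector space of those $\phi\in C_b(\Se)$ for which $\Lom\phi$ exists and is bounded. For such $\phi$ the local martingale is a martingale, so $\mu(\Lom\phi)=0$ for every invariant measure $\mu$.

\begin{lm}\label{l:calc}
Suppose that $\Lom u$ exists on $D$.
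\begin{enumerate}
\item[(a)] Let $\rho$ be continuous on $D$ and $e_t=\exp\int_0^t\rho(Z_s)\,ds$. If $u\ge0$ and $\Lom u+\rho u\le0$ outside a closed, possibly empty, set with hitting time $\tau$, then $e_{t\wedge\tau}u(Z_{t\wedge\tau})$ is a supermartingale.
\item[(b)] For $p\in\R^n$ we have $\Lom(x^{-p}u)=x^{-p}\big(\Lom u-(p\cdot f)u\big)$ on $\Se_+$.
\item[(c)] A finite measure $\mu$ with $\mu(\Lom\phi)=0$ for all $\phi\in\D$ satisfies $\mu P_t=\mu$ for all $t$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $e_t$ is absolutely continuous, integration by parts shows that
\begin{equation}\label{e:ibp}
e_tu(Z_t)-\int_0^te_s\,(\Lom u+\rho u)(Z_s)\,ds
\end{equation}
is a local martingale. Localization and Fatou's lemma give (a). For $\rho=-p\cdot f$, equation \eqref{e:model} gives $e_t=X(t)^{-p}/X(0)^{-p}$, which proves (b).

For (c), take $g\in C_b(\Se)$ and put $\phi=\int_0^tP_sg\,ds\in C_b(\Se)$. Then $P_s\phi-\phi=\int_0^sP_{s'}(P_tg-g)\,ds'$. By the Markov property, $\phi\in\D$ and $\Lom\phi=P_tg-g$. Hence $\mu(P_tg)=\mu(g)$.
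\end{proof}

The next lemma lists the consequences of a drift inequality.

\begin{lm}\label{l:drift}
Let $u>0$ and $v\ge\alpha u$ be continuous on $D$, with $\Lom u\le b-v$, where $\alpha,b>0$. Then:
\begin{enumerate}
\item[(a)] $P_tu\le e^{-\alpha t}u+b/\alpha$;
\item[(b)] $\mu(v)\le b$ for every invariant measure $\mu$ on $D$;
\item[(c)] for every $z\in D$ and $R>0$, $\PP_z$-almost surely,
\[
\limsup_{t\to\infty}\Pi_t\Big(\frac vu\,\1_{\{u\ge R\}}\Big)\le\frac{2b}R
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\ln u(Z_t)}t\le0 .
\]
\end{enumerate}
\end{lm}

\begin{proof}
Localize \eqref{e:ibp} and use Fatou's lemma. The choice $\rho=\alpha$ gives (a). The choice $\rho=0$ gives $\int_0^tP_sv\,ds\le u+bt$, and so $\mu(v\wedge N)\le\mu\big((b+u/t)\wedge N\big)$ for invariant $\mu$. Letting $t\to\infty$ and then $N\to\infty$ gives (b).

For (c), apply Lemma \ref{l:calc}(a) to $R+u$ with $\rho=v/(R+u)-b/R$. A positive supermartingale has almost surely bounded paths. Taking logarithms,
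\[
\sup_{t\ge0}\Big[\ln\Big(1+\frac{u(Z_t)}R\Big)+\int_0^t\frac{v}{R+u}(Z_s)\,ds-\frac{bt}R\Big]<\infty .
\]
The first two terms are nonnegative, and $R+u\le2u$ on $\{u\ge R\}$. This proves the first bound. The second follows by letting $R\to\infty$ along the integers.
\end{proof}

\section{Persistence}\label{s:pers}

\begin{proof}[Idea of the proof of Theorem \ref{t:main}]
We look for $\phi$, $a$ and $p$ that make $\Lom\phi+a(b-w)-p\cdot f$ negative on the boundary, infinity included. If there are none, some measure separates these functions from the negative ones. The freedom in $a$ keeps this measure from sitting at infinity, the freedom in $\phi$ makes it invariant, and the freedom in $p$ makes its invasion rates nonpositive. Assumption \ref{a:inv} rules this out.
\renewcommand{\qedsymbol}{}
\end{proof}

We work with a closed set $B\subset\Se$ and a nonempty convex set of weights $\CP\subset\R^n$ such that
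\begin{equation}\label{e:H}
\text{every invariant measure $\mu$ on $B$ has $p\cdot\lambda(\mu)>0$ for some $p\in\CP$.}
\end{equation}
In this section $B$ will be $\Se_0$.

\begin{lm}\label{l:sep}
Under \eqref{e:H} there are $p\in\CP$, $\phi\in\D$, $a,\eps>0$ and a compact set $K\subset\Se\setminus B$ such that
\begin{equation}\label{e:sep}
\Lom\phi+a(b-w)-p\cdot f\le-\eps w\qquad\text{on }\Se\setminus K .
\end{equation}
\end{lm}

\begin{proof}
Let $\Se\cup\{\infty\}$ be the one-point compactification of $\Se$, and let $\widehat B=B\cup\{\infty\}$. For $(\phi,a,p)\in\D\times[0,\infty)\times\CP$ put
\[
h=\frac{\Lom\phi+ab-p\cdot f}{w}-a .
\]
Since $(1+|f|)/w=1/(\gamma F)$ vanishes at infinity, $h$ extends continuously with $h(\infty)=-a$. Suppose that one of these functions is negative on the compact set $\widehat B$, say $h<-\eps$ there. Then $a>0$, and \eqref{e:sep} holds with $K=\{h\ge-\eps\}$.

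Otherwise the functions $h$ form a convex subset of $C(\widehat B)$ that misses the open convex cone of strictly negative functions. By the Hahn--Banach and Riesz theorems, there is a probability measure $\nu$ on $\widehat B$ with $\nu(h)\ge0$ for all of them. In terms of the finite measure $\mu=w^{-1}\nu|_B$, this says
\[
\mu(\Lom\phi)+a\big(b\,\mu(B)-1\big)-p\cdot\mu(f)\ge0\qquad\text{for all }\phi,\ a,\ p .
\]
Letting $a\to\infty$ shows that $\mu(B)>0$. Replacing $\phi$ by its real multiples shows that $\mu(\Lom\phi)=0$, so $\mu/\mu(B)$ is invariant by Lemma \ref{l:calc}(c). Taking $a=0$ shows that $p\cdot\mu(f)\le0$ for all $p\in\CP$. This contradicts \eqref{e:H}.
\end{proof}

\begin{prop}\label{p:W}
Let $p,\phi,a,K$ be as in Lemma \ref{l:sep}. For every small enough $\theta>0$ there is $\alpha>0$ such that $W=x^{-\theta p}(1+\theta\phi+\theta aF)$ satisfies
\[
W\asymp Fx^{-\theta p}\ \text{ on }\Se_+,\qquad \Lom W\le-\alpha W\ \text{ on }\Se_+\setminus K .
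\]
\end{prop}

\begin{proof}
The first claim holds once $\theta\|\phi\|_\infty\le1$, because $F\ge c$. Put $\psi=\phi+aF$. Then $|(p\cdot f)\psi|\le C|f|F\le Cw$, with constants independent of $\theta$. By Lemma \ref{l:calc}(b), \eqref{e:w} and \eqref{e:sep}, on $\Se_+\setminus K$ we have
\[
\Lom W=\theta x^{-\theta p}\big[\Lom\psi-p\cdot f-\theta(p\cdot f)\psi\big]\le-\theta(\eps-C\theta)\,w\,x^{-\theta p}.
\]
Take $\theta<\eps/C$ and use $w\ge\gamma F$.
\end{proof}

For part (iii) we use Harris' theorem in the form of \cite[Theorem 1.2]{HM11}. Let $P$ be a Markov kernel and let $W\ge0$ satisfy $PW\le\kappa W+L$ with $\kappa\in(0,1)$. Suppose that for some $R>2L/(1-\kappa)$ and some nonzero measure $\xi$ we have $P(z,\cdot)\ge\xi$ whenever $W(z)\le R$. Then $P$ has a unique invariant measure $\pi$, and $\|P^m(z,\cdot)-\pi\|_{TV}\le C(1+W(z))\kappa_1^m$ for some $\kappa_1<1$.

\begin{proof}[Proof of Theorem \ref{t:main}]
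\emph{The Lyapunov function.} Assumption \ref{a:inv} gives \eqref{e:H} for $B=\Se_0$ and $\CP=(0,\infty)^n$. Integrate \eqref{e:sep} against an invariant measure $\mu$ on $\Se_0$. Since $\mu(\Lom\phi)=0$ and $\mu(w)\le b$, we obtain \eqref{e:p}.

Now fix any $p\in(0,\infty)^n$ satisfying \eqref{e:p} and $\|p\|\le\delta_0$. Apply Lemma \ref{l:sep} and Proposition \ref{p:W} with $\CP=\{p\}$, taking $\theta<1$ and $\theta\|p\|<\bar\delta$. We may decrease $\alpha$ so that $\alpha\le\theta\gamma$. The set $K$ is a compact subset of $\Se_+$, so for some $b'>0$
\[
\Lom W\le b'-\alpha W\qquad\text{on }\Se_+ .
\]
The sets $\{W\le R\}$ are compact in $\Se_+$, because
\begin{equation}\label{e:proper}
Fx^{-\theta p}\ge c\,(1+\|x\|)^{\bar\delta-\theta\|p\|}\prod_i\Big(\frac{1+\|x\|}{x_i}\Big)^{\theta p_i}
\end{equation}
and all factors after $c$ are at least $1$. Lemma \ref{l:drift} applies with $u=W$ and $v=\alpha W$. In particular,
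\begin{equation}\label{e:PW}
P_tW\le e^{-\alpha t}W+b'/\alpha .
\end{equation}

\emph{Proof of} (i). We have $W\asymp F^{1-\theta}V^\theta$. Hence $V^\theta\le CW$ everywhere, and $W\le CV^\theta$ when $\|x\|\le M$. So \eqref{e:PW} gives \eqref{e:V}, with some $C\ge1$, for starting points with $\|x\|\le M$.

For a general starting point, let $\sigma=t\wedge\inf\{s:\|X(s)\|\le M\}$. By Lemma \ref{l:calc}(b) and \eqref{e:far}, $\Lom V\le-\gamma V$ when $\|x\|\ge M$. Thus $\E_ze^{\gamma\sigma}V(Z_\sigma)\le V(z)$, and Jensen's inequality gives $\E_ze^{\alpha\sigma}V^\theta(Z_\sigma)\le V^\theta(z)$. Either $\sigma=t$ or $\|X(\sigma)\|\le M$, so the strong Markov property yields
\[
P_tV^\theta(z)\le C\,\E_z\big[e^{-\alpha(t-\sigma)}V^\theta(Z_\sigma)\big]+C\le Ce^{-\alpha t}V^\theta(z)+C .
\]

\emph{Proof of} (ii). By \eqref{e:PW} and Lemma \ref{l:drift}(c), for every $z\in\Se_+$,
\[
\limsup_{t\to\infty}\PP_z\{W(Z_t)\ge R\}\le\frac{b'}{\alpha R},\qquad
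\limsup_{t\to\infty}\Pi_t\{W\ge R\}\le\frac{2b'}{\alpha R}\quad\text{a.s.}
\]
Choose $R>2b'/(\alpha\eps)$, and then $\delta>0$ such that $\min_ix_i>\delta$ on $\{W\le R\}$.

\emph{Proof of} (iii). Take $T$ so large that $e^{-\alpha T}\le\frac12$ and Lemma \ref{l:small}(b) applies at time $T$ to $\{W\le5b'/\alpha\}$. By \eqref{e:PW}, Harris' theorem applies to $P_T$ on $\Se_+$; call its invariant measure $\pi^*$. Each $\pi^*P_s$ is also $P_T$-invariant and hence equals $\pi^*$. So $\pi^*$ is the unique invariant measure of $Z$ on $\Se_+$. Since $\|P_t(z,\cdot)-\pi^*\|_{TV}$ is nonincreasing in $t$, we get \eqref{e:TV} for any $\gamma_D$ with $e^{-\gamma_DT}>\kappa_1$.

Being unique, $\pi^*$ is ergodic. Let $\Omega_m$ be the event that $s\mapsto g(Z_s)$ is locally integrable on $[m,\infty)$ and $t^{-1}\int_m^tg(Z_s)\,ds\to\pi^*(g)$. By Birkhoff's theorem, $\PP_y(\Omega_0)=1$ for $\pi^*$-almost every $y$. By \eqref{e:TV},
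\[
\PP_z(\Omega_m)=\int P_m(z,dy)\,\PP_y(\Omega_0)\longrightarrow1\qquad(m\to\infty).
\]
So almost surely some $\Omega_m$ occurs. This proves \eqref{e:lln} and Remark \ref{r:int}.
\end{proof}

\section{Extinction}\label{s:ext}

We now apply Proposition \ref{p:W} to a face, giving an absent species a negative weight. Two facts about invariant measures are needed first.

\begin{lm}\label{l:occ}
Let $z\in\Se_+$. Almost surely, $(\Pi_t)_{t\ge1}$ is tight, and whenever $t_m\to\infty$ and $\Pi_{t_m}\to\mu$, the measure $\mu$ is invariant and
\[
\lambda_i(\mu)=\lim_{m\to\infty}t_m^{-1}\ln X_i(t_m)\le0\qquad\text{for all }i .
\]
\end{lm}

\begin{proof}
Apply Lemma \ref{l:drift}(c) with $u=F$, $v=w$ and all integers $R\ge1$. The first bound gives tightness and uniform integrability of $f$. The second gives $\limsup t^{-1}\ln X_i(t)\le0$. As $\ln X_i(t)=\ln x_i+t\,\Pi_t(f_i)$, only invariance remains to be shown.

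For $\phi\in\D$, the martingale $\phi(Z_t)-t\,\Pi_t(\Lom\phi)$ has bounded increments over unit intervals, so $\Pi_t(\Lom\phi)\to0$ almost surely. Take $\Lom\phi=P_sg-g$ as in the proof of Lemma \ref{l:calc}(c), with $s$ rational and $g$ in a countable dense subset of $C_0(\Se)$. Then $\mu P_s=\mu$ for rational $s$, and for all $s$ by right continuity.
\end{proof}

\begin{lm}\label{l:face}
Let $I\in\CI$ and let $\mu$ be an invariant measure on $\Se^I$. Then either $\mu(\Se^{I,\circ})=1$, or $\lambda_i(\mu)>0$ for some $i\in I$.
\end{lm}

\begin{proof}
Let $\mu^\circ$ be an invariant measure on $\Se^{I,\circ}$ and let $i\in I$. Under $\PP_{\mu^\circ}$, the average $\Pi_t(f_i)=t^{-1}(\ln X_i(t)-\ln X_i(0))$ tends to zero in probability, by stationarity. It converges in $L^1$ by the ergodic theorem, so $\lambda_i(\mu^\circ)=0$.

The restrictions of $\mu$ to $\Se^{I,\circ}$ and to its complement are both invariant. So if $s=1-\mu(\Se^{I,\circ})>0$, then $\lambda_i(\mu)=s\lambda_i(\nu)$ for all $i\in I$, where $\nu$ is an invariant measure on $\Se^I\setminus\Se^{I,\circ}$. One of these numbers is positive because $I$ is attracting.
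\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
(i) For $j\notin I$, let $\CP_j$ be the set of $p$ with $p_i>0$ for $i\in I$, $p_j<0$, and all other entries zero. By Lemma \ref{l:face}, condition \eqref{e:H} holds for $B=\Se^I$ and $\CP=\CP_j$. Let $W_j$, $K_j$ be given by Proposition \ref{p:W} with $\theta\|p\|<\bar\delta$, and put $\eta_j=\theta|p_j|$. As in \eqref{e:proper}, $x_j^{\eta_j}\le CW_j$.

Put $U=\sum_{j\notin I}W_j$ and $K=\bigcup_{j\notin I}K_j$. Then $\Lom U\le-\alpha U$ on $\Se_+\setminus K$ for some $\alpha>0$. Since $K$ is compact and misses $\Se^I$, there is $\eta>0$ with $U\ge\eta$ on $K\cap\Se_+$. Let $\tau$ be the hitting time of $K$. By Lemma \ref{l:calc}(a) and the maximal inequality, with probability at least $1-U(z)/\eta$,
\[
e^{\alpha(t\wedge\tau)}U(Z_{t\wedge\tau})<\eta\qquad\text{for all }t\ge0 .
\]
On this event $\tau=\infty$, and $A_I$ occurs with $\beta_I=\alpha/\max_j\eta_j$. The first claim follows because $U(z)\to0$ as $z$ approaches a compact subset of $\Se^{I,\circ}$.

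The function $h_I(z)=\PP_z(A_I)$ satisfies $P_th_I=h_I$ on $\Se_+$. By the first claim and Lemma \ref{l:small}(a), it is bounded away from zero near every point of $\Se_+$ from which $\Se^{I,\circ}$ is accessible.

(ii) On $A_I$, every $\mu\in\U$ is carried by $\Se^I$. Now apply Lemmas \ref{l:occ} and \ref{l:face}.

(iii) Let $A=\bigcup_{I\in\CI}A_I$ and $h(z)=\PP_z(A)$. By the proof of (i), the set $\Se_+\cup\Se_\CI$ is covered by countably many open sets $O\subset\Se$ with $\inf_{O\cap\Se_+}h>0$. By martingale convergence, $h(Z_t)\to\1_A$ almost surely along rational times. Since paths are right continuous, almost surely on $A^c$ the process eventually avoids each $O$.

Hence, whether or not $A$ occurs, $Z_t$ eventually avoids each compact subset of $\Se_+$. As $\sup_tP_tF(z)<\infty$, it follows that $\min_iX_i(t)\to0$ in probability. By Lemma \ref{l:calc}(b) and \eqref{e:far}, $\Lom(Fx_1^{\delta_0})\le C-\gamma Fx_1^{\delta_0}$. So $\sup_t\E_zX_1^{\delta_0}(t)<\infty$, and $\E_z\min_iX_i^\delta(t)\to0$ by uniform integrability.

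Finally, on $A^c$ every $\mu\in\U$ vanishes on each $O$ and is therefore carried by $\Se_0\setminus\Se_\CI$. Under the additional hypothesis this contradicts Lemma \ref{l:occ}. Thus $\PP_z(A)=1$. By (ii), the events $A_I$ are almost surely disjoint.
\end{proof}

\appendix

\section{Proofs of Lemmas in Section \ref{s:prep}}\label{a:A}

Fix $\Lambda>\sup_{x,k}|q_{kk}(x)|$. The matrix $N(x)=\Lambda\,\mathrm{Id}+Q(x)$ is nonnegative and irreducible, with positive diagonal and row sums $\Lambda$.

An \emph{itinerary} from $(x,k_0)$ consists of environments $k_0,\dots,k_m$ and durations $s_0,\dots,s_m\ge0$. It visits the points $y_0=x$ and $y_{j+1}=\Phi^{k_j}_{s_j}(y_j)$, and it ends at $(y_{m+1},k_m)$. Its \emph{weight} is $\varpi=\prod_{j=1}^mN_{k_{j-1}k_j}(y_j)$.

\begin{proof}[Proof of Lemma \ref{l:feller}]
By \eqref{e:gen} and \eqref{e:w}, $G^k\cdot\nabla F(\cdot,k)\le b+\Lambda F(\cdot,k)$. So the flows exist for all positive times. By \eqref{e:model} they preserve the sign of each coordinate. Construct $Z$ by following these flows and, at the times of a Poisson process of rate $\Lambda$, updating the environment with the stochastic matrix $N(X(t))/\Lambda$. Then
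\begin{equation}\label{e:series}
P_tg(x,k_0)=e^{-\Lambda t}\sum_{m\ge0}\ \sum_{k_1,\dots,k_m}\int\varpi\;g(y_{m+1},k_m)\,ds_0\cdots ds_{m-1},
\end{equation}
where the integral is over positive durations with $s_0+\dots+s_m=t$. For $g\in C_b(\Se)$, the $m$th term of the outer sum is continuous in $x$ and bounded by $\|g\|_\infty(\Lambda t)^m/m!$. Hence $P_tg$ is continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
By irreducibility, we can insert stages of duration zero into any itinerary so that it has positive weight and prescribed first and last environments. Its path is unchanged. A small perturbation then makes all durations positive and keeps the weight positive.

(a) In this way we obtain an itinerary from $z$ that ends in $O$ and has positive weight and positive durations. If $t$ is its total duration, \eqref{e:series} gives $P_t(z,O)>0$. By Lemma \ref{l:feller}, $P_t(\cdot,O)$ is lower semicontinuous.

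(b) We use a deterministic result of control theory, in the form of \cite[Theorem 4]{BH12}. Suppose that smooth, forward complete vector fields satisfy the strong bracket condition at $x_0$, and let $t_0>0$. Then there is an itinerary from $x_0$, with positive durations of sum $t_0$, at which the map $s=(s_0,\dots,s_{m-1})\mapsto y_{m+1}$ has rank $n$. Here $s_m=t_0-\sum_{j<m}s_j$.

Apply this to the $G^k$ multiplied by a smooth cutoff equal to $1$ near $x_0$. Choose $t_0$ so small that the itinerary stays in the interior of the set where the cutoff equals $1$. Insertion of stages, and a small perturbation with fixed total duration, both preserve the rank. So we may also assume that the weight is positive.

Choose a linear map $\ell:\R^m\to\R^{m-n}$ such that $s\mapsto(y_{m+1},\ell(s))$ has invertible differential at this itinerary. Letting the starting point $x$ and the total duration $t$ vary, we see that
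\[
(x,t,s)\longmapsto(x,t,y_{m+1},\ell(s))
\]
is a local diffeomorphism. Restrict it to a neighborhood on which it is injective, the durations are positive, $\varpi$ is bounded away from zero and the Jacobian is bounded. The image contains a product of open balls $B_0\times J\times B_1\times B_2$, with $x_0\in B_0$, $t_0\in J$ and $B_1\subset(0,\infty)^n$. Changing variables in \eqref{e:series} gives
\[
P_t(z,\cdot)\ge\xi_0\qquad\text{for }z\in O:=B_0\times\{k_0\},\quad t\in J,
\]
where $\xi_0$ is a positive multiple of Lebesgue measure on $B_1\times\{k_m\}$.

The set $O$ is accessible from every $z\in\Se_+$. By (a), each such $z$ has a neighborhood $O_z$ and constants $t_z\ge0$, $c_z>0$ with $P_t(z',\cdot)\ge c_z\xi_0$ for all $z'\in O_z$ and $t\in t_z+J$. Consider the set of times $t$ for which $\xi_0P_t$ dominates a positive multiple of $\xi_0$. It contains an interval, as we see by taking $z\in B_1\times\{k_m\}$. It is also closed under addition, so it contains all large $t$. Covering $K$ by finitely many sets $O_z$ finishes the proof.
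\end{proof}

\begin{thebibliography}{99}

\bibitem{BH12} Y.~Bakhtin and T.~Hurth, \emph{Invariant densities for dynamical systems with random switching}, Nonlinearity \textbf{25} (2012), 2937--2952.

\bibitem{B18} M.~Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450.

\bibitem{BBMZ15} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A.~Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 1040--1075.

\bibitem{BL16} M.~Bena\"im and C.~Lobry, \emph{Lotka--Volterra with randomly fluctuating environments or ``how switching between beneficial environments can make survival harder''}, Ann. Appl. Probab. \textbf{26} (2016), 3754--3785.

\bibitem{CZH21} M.~Coti Zelati and M.~Hairer, \emph{A noise-induced transition in the Lorenz system}, Comm. Math. Phys. \textbf{383} (2021), 2243--2274.

\bibitem{D84} M.~H.~A.~Davis, \emph{Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models}, J. Roy. Statist. Soc. Ser. B \textbf{46} (1984), 353--388.

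\bibitem{DV76} M.~D.~Donsker and S.~R.~S.~Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, III}, Comm. Pure Appl. Math. \textbf{29} (1976), 389--461.

\bibitem{FS24} J.~F\"oldes and D.~Stacy, \emph{Stochastic extinction, an average Lyapunov function approach}, arXiv:2407.19606.

\bibitem{FS26} J.~F\"oldes and D.~Stacy, \emph{Stochastic persistence in infinite dimensions}, arXiv:2601.19145.

\bibitem{GH03} B.~M.~Garay and J.~Hofbauer, \emph{Robust permanence for ecological differential equations, minimax, and discretizations}, SIAM J. Math. Anal. \textbf{34} (2003), 1007--1039.

\bibitem{HM11} M.~Hairer and J.~C.~Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117.

\bibitem{HN18} A.~Hening and D.~H.~Nguyen, \emph{Coexistence and extinction for stochastic Kolmogorov systems}, Ann. Appl. Probab. \textbf{28} (2018), 1893--1942.

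\bibitem{HS25} A.~Hening and S.~Sabharwal, \emph{Population dynamics under random switching}, arXiv:2507.19615.

\bibitem{H81} J.~Hofbauer, \emph{A general cooperation theorem for hypercycles}, Monatsh. Math. \textbf{91} (1981), 233--240.

\bibitem{KZY07} R.~Z.~Khasminskii, C.~Zhu and G.~Yin, \emph{Stability of regime-switching diffusions}, Stochastic Process. Appl. \textbf{117} (2007), 1037--1051.

\bibitem{NN26} N.~N.~Nguyen and D.~H.~Nguyen, \emph{Stochastic extinction with relaxed boundedness conditions}, arXiv:2604.20435.

\bibitem{SBA11} S.~J.~Schreiber, M.~Bena\"im and K.~A.~S.~Atchad\'e, \emph{Persistence in fluctuating environments}, J. Math. Biol. \textbf{62} (2011), 655--683.

\bibitem{TGD18} I.~Tobasco, D.~Goluskin and C.~R.~Doering, \emph{Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems}, Phys. Lett. A \textbf{382} (2018), 382--386.

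\end{thebibliography}

\end{document}
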